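\documentclass{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZFR}{\mathsf{ZFR}}
\newcommand{\CZF}{\mathsf{CZF}}
\newcommand{\KPP}{\mathsf{KP}(\mathcal P)}
\newcommand{\KPR}{\mathsf{KPR}}
\newcommand{\Sep}{\mathsf{Sep}}
\newcommand{\Pow}{\mathsf{Pow}}
\newcommand{\Crit}{\mathsf{Crit}}
\newcommand{\Rein}{\mathsf{Rein}}
\newcommand{\DP}{\Delta_0^{\mathcal P}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\tv}[1]{[\![#1]\!]}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\TC}{\operatorname{TC}}
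\newcommand{\lr}{\leftrightarrow}

\title{The strength of critical sets and Reinhardt sets over constructive set theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E70; Secondary 03E55, 03F25}

\begin{document}

\begin{abstract}
We prove that $\CZF$ with Full Separation and a Reinhardt set is equiconsistent with $\ZF$ with a Reinhardt cardinal. With a critical set in place of the Reinhardt set, it is equiconsistent with $\ZFC$ with a measurable cardinal. Without Full Separation, a Reinhardt set is at least as strong as a Reinhardt embedding over Power Kripke--Platek set theory, and this bound is exact if elementarity is restricted to formulas that are bounded in exponentiation. In particular, $\CZF$ with a Reinhardt set proves the consistency of $\ZF$ with a non-trivial elementary embedding $V_{\lambda+\lambda}\to V_{\lambda+\lambda}$. The previous lower bound was $\ZF$ with the Wholeness axiom.
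\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Kunen's theorem \cite{Kunen}, $\ZFC$ refutes the existence of a non-trivial elementary embedding $j\colon V\to V$. Such embeddings are therefore studied over weaker theories, most often $\ZF$. There, Schlutzenberg \cite{Schlutzenberg} showed that a non-trivial embedding of $V_{\lambda+2}$ into itself is consistent relative to $\mathsf I_0$. Goldberg \cite{Goldberg} showed that, given $\mathsf{DC}$, an embedding of $V_{\lambda+3}$ into itself implies the consistency of $\ZFC+\mathsf I_0$.\footnote{McCallum \cite{McCallum} has announced a refutation of the latter embeddings in $\ZF$. We neither use nor assess this claim.}

One can also give up the law of excluded middle. Friedman and \v{S}\v{c}edrov \cite{FS} proved that large set axioms over $\mathsf{IZF}$ are as strong as their classical counterparts. Constructive set theory $\CZF$ is a far weaker base. It has the strength of $\mathsf{KP}$, and adding Full Separation, $\Sep$, only raises this to Second-order Arithmetic \cite{Lubarsky}. Ziegler \cite{Ziegler} developed the theory of elementary embeddings over $\CZF$. The best lower bounds for their strength that we know of are the following.

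\begin{theorem}[Jeon--Matthews \cite{JM}]\label{thm:JM}
$\CZF$ with a critical set proves the consistency of $\mathsf{ZFC+BTEE}$ with Set Induction for $j$-formulas. $\CZF$ with a Reinhardt set proves the consistency of $\mathsf{ZF+WA}$.
\end{theorem}

\begin{theorem}[Jeon \cite{Jeon21}]
$\CZF+\Sep$ with a Reinhardt set interprets $\ZF^-$ with a cofinal non-trivial elementary embedding $j\colon V\to V$.
\end{theorem}

The first of these classical theories lies below $0^\sharp$, and the Wholeness axiom $\mathsf{WA}$ lies below $\mathsf I_3$. The last theory is consistent relative to $\mathsf I_0$ by \cite{Jeon24}. Jeon and Matthews ask for better lower bounds and for non-trivial upper bounds \cite[Section 9]{JM}.

The obstacle is Power Set. The double-negation translation does not preserve Subset Collection, so the earlier arguments only obtain power sets inside $\bigcup_n j^n(K)$, where $K$ is the critical point. We obtain them at every height. The embedding fixes every set of truth values, and it follows that \emph{every} operator on such sets has a closed point $S$. By Exponentiation, the $S$-valued subsets of any set form a set. For a well-chosen operator, these are the power sets of an inner model.

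\subsection*{Main results}
With Full Separation, the trivial upper bounds are optimal.

\begin{theorem*}[Theorem \ref{thm:sep}]\leavevmode
\begin{enumerate}
\item $\CZF+\Sep$ with a Reinhardt set is equiconsistent with $\ZF$ with a Reinhardt cardinal.
\item $\CZF+\Sep$ with a critical set is equiconsistent with $\ZFC$ with a measurable cardinal.
\end{enumerate}
\end{theorem*}

Over $\CZF$ itself we improve both parts of Theorem \ref{thm:JM}. Let $\KPR$ be Power Kripke--Platek set theory $\KPP$ with a Reinhardt embedding (Definition \ref{def:KPR}).

\begin{theorem*}[Theorem \ref{thm:lower} and Corollary \ref{cor:ZF}]\leavevmode
\begin{enumerate}
\item $\CZF$ with a Reinhardt set proves every $\Pi^0_1$ theorem of $\KPR$. In particular, it proves the consistency of $\ZF$ with an elementary embedding $V_{\lambda+\lambda}\to V_{\lambda+\lambda}$ whose critical point is below $\lambda$.
\item $\CZF$ with a critical set proves every $\Pi^0_1$ theorem of $\KPP$ with a measurable cardinal.
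\end{enumerate}
\end{theorem*}

Both results on Reinhardt sets only need elementarity for formulas that are bounded in exponentiation. We call this weaker hypothesis $\Rein_0$. For it, the last bound is exact and Full Separation cannot be removed from the first theorem.

\begin{theorem*}[Corollary \ref{cor:exact}]
$\CZF+\Rein_0$ and $\KPR$ have the same $\Pi^0_1$ theorems. $\ZF$ with a Reinhardt cardinal proves the consistency of both.
\end{theorem*}

We do not determine the exact strength of a \emph{fully} elementary embedding in the absence of Full Separation. For a Reinhardt set, it lies between $\KPR$ and $\ZF$ with a Reinhardt cardinal.

\subsection*{The structure of the paper}
Section \ref{sec:prelim} fixes the theories and recalls the double-negation translation. Section \ref{sec:closed} contains the closure lemma and introduces pure sets, on which all our lower bounds rest. We treat Full Separation in Section \ref{sec:sep} and $\CZF$ itself in Section \ref{sec:lower}. The upper bound is proved in Section \ref{sec:upper}. Section \ref{sec:final} compares the results with extensions of $\ZF$, and Section \ref{sec:questions} lists what remains open.

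\section{Preliminaries}\label{sec:prelim}

\subsection{Constructive set theory and elementary embeddings}
We refer to \cite{AR} for $\CZF$. It has Set Induction, $\Delta_0$-Separation and Strong Collection. It proves Replacement and Exponentiation (each ${}^ab$ is a set), and it supports definitions by $\in$-recursion. As in \cite{JM}, Infinity asserts that there is an inhabited $a$ with $\forall x\in a\,\exists y\in a\,(x\in y)$. We write $\Pow$ for the Power Set axiom. Whenever the language contains a symbol for an embedding or for its target, that symbol is allowed in all axiom schemes.

An \emph{ordinal} is a transitive set of transitive sets, and $\rank x=\{\rank y\mid y\in\TC(x)\}$. A formula is \emph{exp-bounded} if it is $\Delta_0$ in the language $\{\in\}$ expanded by the predicate $z={}^ab$.

\begin{definition}
A \emph{critical point} of $j$ is a transitive set $K$ such that $K\in j(K)$ and $j$ fixes every member of $K$. Each of the following hypotheses asserts that $j$ has an inaccessible critical point $K$, and in addition:
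\begin{itemize}
\item $\Crit$ ($K$ is a \emph{critical set}): $j\colon V\to M$ is fully elementary and $M$ is a transitive class;
\item $\Rein$ ($K$ is a \emph{Reinhardt set}): $j\colon V\to V$ is fully elementary;
\item $\Rein_0$: $j\colon V\to V$ is elementary for exp-bounded formulas.
\end{itemize}
\end{definition}

The first two are the notions of \cite{JM}. Our lower bounds never use inaccessibility. For the upper bound, recall that a transitive $K$ is \emph{regular} if, whenever $a\in K$ and $\forall x\in a\,\exists y\in K\,\langle x,y\rangle\in R$, there is $b\in K$ such that $\forall x\in a\,\exists y\in b\,\langle x,y\rangle\in R$ and $\forall y\in b\,\exists x\in a\,\langle x,y\rangle\in R$. By \cite[Corollary 10.27]{AR}, $\CZF+\Pow$ proves that a regular set is inaccessible if it contains $\omega$ and is closed under pairs, unions and power sets.

Sections \ref{sec:prelim}--\ref{sec:lower} take place in $\CZF+\Crit$ or $\CZF+\Rein_0$. In both cases $j$ is $\Delta_0$-elementary as a map from $V$ to $V$.

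\begin{remark}\label{rem:commute}
Suppose that an operation is built, without mentioning $j$, from Pairing, Union, $\Delta_0$-Separation, Replacement and $\in$-recursion. By Collection, its graph has the form $\exists w\,\theta$ with $\theta$ a $\Delta_0$-formula, so $j$ commutes with it. If Exponentiation is also used, then $\theta$ is exp-bounded, and $j$ commutes with the operation under $\Rein_0$. In particular, $\kappa:=\rank K$ is an ordinal, $\kappa\in j(\kappa)$, and $j$ fixes every member of $\kappa$.
\end{remark}

The next lemma is due to Ziegler \cite{Ziegler}; see also \cite[Section 4]{JM}. Here $1=\{0\}$, and $\mathcal P^n(1)$ is a class defined by a $\Delta_0$-formula.

\begin{lemma}\label{lem:fixed}
For each standard $n$, $j$ fixes every member of $\mathcal P^n(1)$.
\end{lemma}
\begin{proof}
We have $j(0)=0$. Assume the claim for $n$ and let $x\subseteq\mathcal P^n(1)$. Then also $j(x)\subseteq\mathcal P^n(1)$, and for $y\in\mathcal P^n(1)$ we have $y\in x\lr j(y)\in j(x)\lr y\in j(x)$.
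\end{proof}

\subsection{The classical theories}
$\ZFR$ is $\ZF$ with a non-trivial elementary embedding $j\colon V\to V$, where $j$ is allowed in Separation and Collection. $\ZF^-$ is $\ZF$ without Power Set, formulated with Collection and Set Induction.

\begin{definition}\label{def:KPR}
The $\DP$-formulas are built from atomic formulas by connectives and the quantifiers $\forall y\in x$ and $\forall y\subseteq x$. The theory $\KPP$ consists of Extensionality, Pairing, Union, Infinity, Power Set, $\DP$-Separation, $\DP$-Collection, and Set Induction for all formulas.

$\KPR$ is $\KPP$ in the language with a binary relation $j(x)=y$, together with the following axioms: $j$ is a total function, $j$ is elementary for $\DP$-formulas not containing $j$, and $\exists x\,(x\in j(x))$.
\end{definition}

We read a $\Pi^0_1$ sentence as $\forall w\,(w=V_\omega\to\sigma(w))$, where both $w=V_\omega$ and $\sigma$ are $\Delta_0$.

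\subsection{The double-negation translation}
A \emph{truth value} is a subset of $1$. We write $\tv\phi$ for $\{0\mid\phi\}$ when this is a set, and we identify a truth value $p$ with the statement $0\in p$. A statement $\phi$ is \emph{stable} if $\lnot\lnot\phi\to\phi$. Following Friedman \cite{Friedman}, define stable truth values by $\in$-recursion:
\begin{align*}
x\approx y&\iff \forall u\in x\,\lnot\lnot\exists v\in y\,(u\approx v)\ \land\ \forall v\in y\,\lnot\lnot\exists u\in x\,(u\approx v),\\
x\eps y&\iff\lnot\lnot\exists v\in y\,(x\approx v).
\end{align*}
Then $\approx$ is an equivalence relation, $\eps$ respects it, and $x\approx y$ holds exactly when $x$ and $y$ have the same $\eps$-members. By Remark \ref{rem:commute} and Lemma \ref{lem:fixed}, $j$ preserves and reflects both relations.

Classical formulas are written with $\bot,\land,\to,\forall$. Let $\phi^-$ be the result of replacing $\in$ and $=$ in $\phi$ by $\eps$ and $\approx$. Every $\phi^-$ is stable and $\approx$-invariant, so the translation respects classical logic. Moreover,
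\[(\forall u\in x\,\phi)^-\lr\forall u\in x\,\phi^-\qquad\text{and}\qquad(\exists u\,\phi)^-\lr\lnot\lnot\exists u\,\phi^-.\]
Hence ordinals are ordinals in the translated sense, and $j$ is $\Delta_0$-elementary in the translated sense.

\begin{lemma}[Friedman, $\CZF+\Sep$]\label{lem:ZFminus}
Let $W$ be a stable, $\approx$-invariant class. The translation validates $\ZF^-$ in the language with $j$ and $W$.
\end{lemma}
\begin{proof}
Extensionality was noted above, and Set Induction translates to an instance of Set Induction. Pairing, Union, Infinity and Separation are witnessed by $\{x,y\}$, $\bigcup x$, $\omega$ and $\{u\in x\mid\phi^-(u)\}$. If $\forall u\in x\,\lnot\lnot\exists y\,\phi^-$, apply Collection over the set $\{u\in x\mid\exists y\,\phi^-\}$. The resulting $b$ satisfies $\forall u\in x\,\lnot\lnot\exists y\in b\,\phi^-$.
\end{proof}

\section{Closed sets of truth values}\label{sec:closed}

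\subsection{The closure lemma}
From now on, $S$ always denotes a set of stable truth values. By Lemma \ref{lem:fixed}, $j(S)=S$. The operator in the next lemma need not be monotone, and its definition may involve $j$ and parameters.

\begin{lemma}\label{lem:closure}
Let $\Gamma$ be a class function that sends each set of stable truth values to a set of stable truth values. Then there is an $S$ such that $\Gamma(S)\subseteq S$.
\end{lemma}
\begin{proof}
By $\in$-recursion, let $t(a)=\bigcup_{b\in a}s(b)$ and $s(a)=\Gamma(t(a))$. Put
\[S=t(K),\qquad g=s\restriction K,\qquad G=\{\langle t(a),s(a)\rangle\mid a\in K\cup\{K\}\}.\]
The set $G$ is a restriction of $\Gamma$. By Lemma \ref{lem:fixed}, $j$ fixes $G$, $S$ and every $s(a)$. The following is a true $\Delta_0$ statement about $g$, $K$, $G$ and $S$:
\[g\text{ is a function on }K,\text{ and for all }a\in K,\quad \Big\langle\bigcup_{b\in a}g(b),\,g(a)\Big\rangle\in G\ \text{ and }\ g(a)\subseteq S.\]
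Apply $j$ and take $a=K\in j(K)$. For $b\in K$ we have $j(g)(b)=j(g(b))=g(b)$, so $\bigcup_{b\in K}j(g)(b)=S$. Therefore $\Gamma(S)=j(g)(K)\subseteq S$.
\end{proof}

\subsection{Pure sets}
The following notions are variants of compactness in synthetic topology \cite{Escardo} and of Rosolini's dominances \cite{Rosolini}.

\begin{definition}
A function $f\colon A\to S$ is \emph{invariant} if $u\approx v$ implies $f(u)=f(v)$. By Exponentiation and Replacement, the following are sets:
\begin{align*}
T_S(A)&=\{\tv{\forall u\in A\ f(u)}\mid f\colon A\to S\text{ is invariant}\},\\
P_S(A)&=\{\{u\in A\mid f(u)\}\mid f\colon A\to S\text{ is invariant}\}.
\end{align*}
We call $A$ \emph{compact} if $T_S(A)\subseteq S$, and \emph{pure} if $A$ and all members of $\TC(A)$ are compact. Let
\[\Gamma_0(S)=\{\varnothing\}\cup\bigcup_{p\in S}T_S(p)\ \cup\bigcup_{\alpha\in\kappa+1}T_S(\alpha)\ \cup\ T_S(P_S(\kappa))\ \cup\ \{\tv{\kappa\eps j(X)}\mid X\in P_S(\kappa)\}.\]
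We call $S$ \emph{adequate} if $\Gamma_0(S)\subseteq S$.
\end{definition}

All members of $T_S(A)$ and $\Gamma_0(S)$ are stable. The last three terms of $\Gamma_0$ are only needed for Lemma \ref{lem:measure}.

\begin{lemma}\label{lem:pure}
Let $S$ be adequate and let $x,y$ be pure.
\begin{enumerate}
\item $S$ contains $1$ and is closed under $\lnot$, $\land$ and $\to$.
\item $\tv{x\approx y}$ and $\tv{x\eps y}$ belong to $S$.
\item $\varnothing$, $\{x,y\}$, $\bigcup x$ and all members of $P_S(x)$ are pure.
\item If $(y\subseteq x)^-$, then $y$ is $\approx$ to a member of $P_S(x)$.
\item Under $\Rein_0$, $j(x)$ is pure.
\item If $\theta$ is a $\Delta_0$-formula with pure parameters, then $\tv{\theta^-}\in S$. Hence $\{u\in x\mid\theta^-(u)\}$ is pure. Under $\Rein_0$, $\theta$ may contain $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Every $p\in S$ is compact. A constant function on $p$ with value $q$ gives $\tv{p\to q}\in S$. The rest follows because $\varnothing\in S$ and, by stability, $p\land q\lr\lnot(p\to\lnot q)$.

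(2) By (1), $S$ is closed under both $\forall u\in A$ and $\lnot\lnot\exists u\in A$, applied to invariant functions on a compact $A$. Now use $\in$-induction on $x$ and the definitions of $\approx$ and $\eps$.

(3) Only compactness needs checking. For $\varnothing$ and $\{x,y\}$ use (1). If $g\colon\bigcup x\to S$ is invariant, then $v\mapsto\tv{\forall u\in v\ g(u)}$ maps $x$ into $S$, and it is invariant because the values of $g$ are stable. Its meet is the meet of $g$.

Finally, let $z=\{u\in x\mid f(u)\}\in P_S(x)$ and let $g\colon z\to S$ be invariant. For $u\in x$, the assignment $0\mapsto g(u)$ is a function on the compact set $f(u)$. So $h(u):=\tv{u\in z\to g(u)}\in S$. The function $h$ is invariant on $x$ and has the same meet as $g$.

(4) We have $y\approx\{u\in x\mid u\eps y\}$, and this set lies in $P_S(x)$ by (2).

(5) By Remark \ref{rem:commute} and $j(S)=S$, we have $\tv{j(x)\text{ is pure}}=j(\tv{x\text{ is pure}})=1$.

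(6) Use induction on $\theta$, together with the previous items.
\end{proof}

For adequate $S$, let $\phi^S$ be $\phi^-$ with all quantifiers restricted to pure sets. By Lemma \ref{lem:pure}, for pure $x$,
\[(\forall y\in x\,\phi)^S\lr\forall y\in x\,\phi^S\qquad\text{and}\qquad(\forall y\subseteq x\,\phi)^S\lr\forall y\in P_S(x)\,\phi^S.\]
Thus $\theta^S$ has a truth value for every $\DP$-formula $\theta$ with pure parameters, and these clauses define it uniformly by recursion on $\theta$. If $\theta$ does not contain $j$, then Remark \ref{rem:commute} gives, under $\Rein_0$,
\begin{equation}\label{eq:elem}
\theta^S(\vec x)\lr\theta^S(j(\vec x))\qquad\text{for all pure }\vec x.
\end{equation}

\begin{lemma}\label{lem:measure}
Let $S$ be adequate. Then $\kappa$ and $U=\{X\in P_S(\kappa)\mid\kappa\eps j(X)\}$ are pure, and
\[(\kappa>\omega\text{ and }U\text{ is a non-principal $\kappa$-complete ultrafilter on }\kappa)^S.\]
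\end{lemma}
\begin{proof}
The sets $\kappa$ and $P_S(\kappa)$ are pure by the choice of $\Gamma_0$, and $U\in P_S(P_S(\kappa))$. In the translated sense, $j$ is $\Delta_0$-elementary, $\kappa$ is the least ordinal that it moves, and $U$ consists of the pure $X\subseteq\kappa$ with $\kappa\in j(X)$. So the usual argument applies. The map $j$ commutes with Boolean operations and fixes singletons from $\kappa$. It also fixes successors of fixed ordinals and $\omega$, so $\kappa>\omega$. If $f\colon\beta\to U$ with $\beta<\kappa$, then $j(f)$ has domain $\beta$ and $j(f)(\xi)=j(f(\xi))$. Hence $\kappa\in j(\bigcap_{\xi<\beta}f(\xi))$.
\end{proof}

\section{How strong are large large sets under Full Separation?}\label{sec:sep}

In this section we assume $\Sep$. For adequate $S$, let $W$ be the class of all $x$ such that $\lnot\lnot\exists y\,(y\text{ is pure}\land x\approx y)$. We say that a statement holds \emph{internally} if its translation holds. By Lemmas \ref{lem:ZFminus} and \ref{lem:pure}, the following is true internally: $\ZF^-$ holds, $W$ is a transitive class closed under pairs, unions and $\Delta_0$-Separation, and $\mathcal P(x)\cap W$ is a set for each $x\in W$.

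Internally, let $W_\alpha=\{x\in W\mid\rank x<\alpha\}$. We want every $W_\alpha$ to belong to $W$. This is a proper class of requirements on $S$, whereas Lemma \ref{lem:closure} handles a set of requirements at a time. We therefore attend only to the first requirement that fails, and show that it determines a canonical set of truth values.

\begin{theorem}\label{thm:levels}
There is an adequate $S$ such that, internally, $W_\alpha\in W$ for every ordinal $\alpha$.
\end{theorem}
\begin{proof}
Let $S$ be adequate. Internally, if $\alpha$ is least such that $W_\alpha$ is not a member of $W$, then $W_\alpha$ is still a set. Indeed, $W_{\beta+1}=\mathcal P(W_\beta)\cap W$, and at limits we use Replacement. Let $\chi(A)$ be the formula
\[\text{``$A=W_\alpha$, where $\alpha$ is least such that $W_\alpha\notin W$.''}\]
Call $A$ an \emph{obstruction} for $S$ if
\begin{enumerate}
\item[(a)] $\chi^-(A)$ holds,
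\item[(b)] every member of $A$ is pure, and
\item[(c)] for every pure $y\eps A$ there is $u\in A$ with $u\approx y$.
\end{enumerate}
The existential quantifier in (c) is not doubly negated.

\emph{Claim 1. If $A$ and $A'$ are obstructions, then $T_S(A)=T_S(A')$.} By (a), $A\approx A'$. By (b) and (c), each member of either set is $\approx$ to a member of the other. So an invariant $f\colon A\to S$ induces an invariant $f'\colon A'\to S$ by $f'(u')=f(u)$ for $u\approx u'$, and the two functions have the same meet. The situation is symmetric.

\emph{Claim 2. If $\chi^-(B)$ holds for some $B$, then there is an obstruction.} Apply Strong Collection over $\{u\in B\mid\exists y\,(y\text{ is pure}\land u\approx y)\}$. Since $B\subseteq W$ internally, this gives a set $A_0\approx B$ of pure sets. For a pure $y\eps B$, define $f_y\colon A_0\to S$ by $f_y(u)=\tv{u\approx y}$. If $f_y=f_{y'}$, then $y\approx y'$, because $y\eps A_0$ and $\approx$ is stable.

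By Exponentiation and $\Sep$, the functions $f_y$ form a set. Strong Collection over this set gives a set $A$ of pure $\eps$-members of $B$ such that each $f_y$ equals $f_u$ for some $u\in A$. So every pure $y\eps B$ is $\approx$ to a member of $A$. This applies in particular to the members of $A_0$. Hence $A\approx B$, and $A$ is an obstruction.

Now define, for arbitrary $S$,
\[\Gamma(S)=\Gamma_0(S)\cup\bigcup\{T_S(A)\mid S\text{ is adequate and $A$ is an obstruction for }S\}.\]
By Claim 1, the class in braces has at most one member. So it is a set, by $\Sep$ and Replacement. By Lemma \ref{lem:closure}, choose $S$ with $\Gamma(S)\subseteq S$. Then $S$ is adequate. An obstruction $A$ for $S$ would be compact, hence pure by (b). But (a) says that $A\notin W$ internally. So there is no obstruction, and by Claim 2 no $B$ satisfies $\chi^-(B)$.
\end{proof}

\begin{theorem}\label{thm:sep}\leavevmode
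\begin{enumerate}
\item $\CZF+\Sep+\Rein_0$ interprets $\ZFR$. Hence $\CZF+\Sep+\Rein_0$, $\CZF+\Sep+\Rein$ and $\ZFR$ are equiconsistent.
\item $\CZF+\Sep+\Crit$ interprets, and is equiconsistent with, $\ZFC$ with a measurable cardinal.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $S$ as in Theorem \ref{thm:levels} and argue internally. The $W_\alpha$ form a continuous increasing sequence of sets with union $W$. The proof of the Reflection Theorem for such a sequence uses only Replacement, so it is available in $\ZF^-$.

We check that $W\models\ZF$. Full Separation follows from reflection and $\Delta_0$-Separation with a parameter $W_\alpha$. Collection holds because every subset of $W$ is contained in some $W_\alpha\in W$. Power Set holds because $\mathcal P(x)\cap W$ can be separated from some $W_\alpha$. By induction, $\alpha$ is the set of ordinals in $W_\alpha$, so $W$ contains all ordinals and satisfies Infinity.

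(1) Under $\Rein_0$, Lemma \ref{lem:pure} shows that $W$ is closed under $j$ and under $\Delta_0$-Separation for formulas containing $j$. So the previous paragraph gives Separation and Collection in the language with $j$. By \eqref{eq:elem}, $j\restriction W$ is $\DP$-elementary, and thus $j(W_\alpha)=W_{j(\alpha)}\supseteq W_\alpha$. A cofinal $\Delta_0$-elementary embedding between models of $\ZF$ is fully elementary \cite[Proposition 5.1]{Kanamori}. Since $j$ moves $\kappa$, we have $(W,j)\models\ZFR$. Conversely, $\ZFR$ proves $\CZF+\Sep+\Rein$, with $K=V_{\operatorname{crit}j}$.

(2) By Lemma \ref{lem:measure}, $\kappa$ is measurable in $W$, as witnessed by $U$. Then $L[U]$, computed in $W$, satisfies $\ZFC$ with a measurable cardinal. Conversely, the ultrapower by a measure on $\kappa$ makes $V_\kappa$ a critical set.
\end{proof}

\section{Removing Full Separation}\label{sec:lower}

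Without $\Sep$, we can still make the hierarchy pure up to any given height, with $S$ depending on the height. We then merge these set models by a forcing argument, adapted from Coquand--Hofmann \cite{CH} and Avigad \cite{Avigad}.

\subsection{Models of a given height}
For an ordinal $\alpha$, let
\[N_\alpha=N^S_\alpha=\bigcup_{\beta\in\alpha}P_S(N_\beta).\]
If $\alpha\subseteq\beta$, then $N_\alpha\subseteq N_\beta$. Each $N_\alpha$ is transitive, and the members of $N_{\alpha+1}$ are subsets of $N_\alpha$. For adequate $S$ we have $N_\alpha\in N_{\alpha+1}$. Call $S$ \emph{$\gamma$-good} if it is adequate and every member of $N_\gamma$ is pure.

\begin{lemma}\label{lem:good}\leavevmode
\begin{enumerate}
\item For every ordinal $\gamma$ there is a $\gamma$-good $S$.
\item If $S$ is $(\alpha+1)$-good, then $N_\alpha$ is pure, and every pure $y$ with $(y\subseteq N_\alpha)^-$ satisfies $y\eps N_{\alpha+1}$.
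\item If $S$ is $\alpha$-good, $x\eps N_\alpha$, and $y$ is pure with $y\eps x$ or $(y\subseteq x)^-$, then $y\eps N_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply Lemma \ref{lem:closure} to $\Gamma(S)=\Gamma_0(S)\cup\bigcup\{T_S(x)\mid x\in N^S_\gamma\}$. Item (2) follows from Lemma \ref{lem:pure}(4). In (3), the case $y\eps x$ holds by transitivity. In the other case the conclusion is stable, so we may assume that $x$ is $\approx$ to a subset of $N_\beta$ for some $\beta\in\alpha$. Now apply (2).
\end{proof}

\subsection{The forcing relation}
Under $\Rein_0$, let $T$ be $\KPR$. Under $\Crit$, let $T$ be $\KPP$ with a measurable cardinal, in the language without $j$. All formulas below are in the language of $T$.

\begin{definition}
A \emph{condition} $p$ is a finite list of entries of three kinds:
\begin{itemize}
\item \emph{marks} $(x,\alpha)$, where $x$ is a variable and $\alpha$ is an ordinal;
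\item $\DP$-formulas $\theta$;
\item formulas $\forall z\,\theta$, where $\theta$ is $\DP$.
\end{itemize}
The set $D(p)$ of marked variables must be inhabited and must contain all free variables of $p$. We write $p+e$ for $p$ with the entry $e$ added, and $q\le p$ if $q$ contains all entries of $p$.

A \emph{$\gamma$-model} of $p$ consists of a $\gamma$-good $S$ and an assignment $s$ of pure sets to $D(p)$ such that $s(x)\eps N_\alpha$ for each mark $(x,\alpha)$, $\theta^S[s]$ for each entry $\theta$, and $\forall z\in N_\gamma\,\theta^S[s]$ for each entry $\forall z\,\theta$ of the third kind. We say that $p$ is \emph{refuted} if, for some $\gamma$, it has no $\gamma$-model.
\end{definition}

If $\gamma\subseteq\gamma'$, then every $\gamma'$-model is a $\gamma$-model. We say ``for large $\gamma$'' to mean ``for all $\gamma$ including some fixed ordinal''. The following lemma will be used throughout, often tacitly.

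\begin{lemma}\label{lem:transfer}
Let $\{q_i\mid i\in I\}$ be a set of refuted conditions. Suppose that, for large $\gamma$, if $p$ has a $\gamma$-model then $\lnot\lnot\exists i\in I\,(q_i$ has a $\gamma$-model$)$. Then $p$ is refuted.
\end{lemma}
\begin{proof}
By Strong Collection and Union, there is a large $\gamma$ for which no $q_i$ has a $\gamma$-model.
\end{proof}

For $\phi$ with free variables in $D(p)$, define $p\Vdash\phi$ as follows:
\begin{itemize}
\item $p\Vdash\bot$ if $p$ is refuted;
\item for atomic $\theta$, $p\Vdash\theta$ if $p+\lnot\theta$ is refuted;
\item $p\Vdash\phi\land\psi$ if $p\Vdash\phi$ and $p\Vdash\psi$;
\item $p\Vdash\phi\to\psi$ if every $q\le p$ that forces $\phi$ also forces $\psi$;
\item $p\Vdash\forall x\,\phi(x)$ if $q\Vdash\phi(y)$ for all $q\le p$ and $y\in D(q)$.
\end{itemize}
Extensions of refuted conditions are refuted. So this is a Kripke model of minimal logic, in which $\bot$ is an atom and equality is an ordinary predicate.

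\begin{lemma}\label{lem:bounded}
If $\theta$ is $\DP$, then $p\Vdash\theta$ if and only if $p+\lnot\theta$ is refuted. Every condition forces each of its formulas.
\end{lemma}
\begin{proof}
We use induction on $\theta$, treating $\Delta_0$-formulas first. The cases of $\bot$ and atomic formulas are immediate, and conjunction follows from Lemma \ref{lem:transfer}.

Suppose $p\Vdash\theta\to\eta$. Then $p+\theta$ forces $\theta$, and hence $\eta$. So $p+\theta+\lnot\eta$ is refuted, and so is $p+\lnot(\theta\to\eta)$. Conversely, suppose that the latter is refuted and that $q\le p$ forces $\theta$. Up to double negation, a model of $q+\lnot\eta$ yields a model of $q+\lnot\theta$ or of $p+\lnot(\theta\to\eta)$. So $q\Vdash\eta$.

Let $\theta$ be $\forall y\,\eta(y)$, where $\eta$ has the form $y\in x\to\eta'$ or $y\subseteq x\to\eta'$. Let $(x,\alpha)$ be a mark of $p$. If $p\Vdash\theta$, then $p+(y,\alpha)+\lnot\eta(y)$ is refuted for a fresh variable $y$. By Lemma \ref{lem:good}(3), for large $\gamma$ any counterexample to $\theta^S$ in a $\gamma$-model of $p$ is an $\eps$-member of $N_\alpha$. So $p+\lnot\theta$ is refuted. Conversely, if $q\le p$ and $y\in D(q)$, then a model of $q+\lnot\eta(y)$ yields a model of $p+\lnot\theta$.

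The second claim is now clear for entries $\theta$. If $\forall z\,\theta(z)$ is an entry of $p$, and $q\le p$ has the mark $(y,\alpha)$, then $q+\lnot\theta(y)$ has no $\alpha$-model. So $q\Vdash\theta(y)$.
\end{proof}

In particular, $\bot\to\theta$ and $\lnot\lnot\theta\to\theta$ are forced for atomic $\theta$. It follows that all of classical logic is forced. Hence $p\Vdash\phi$ as soon as every $r\le p$ that forces $\lnot\phi$ is refuted.

\begin{lemma}\label{lem:axioms}
Every axiom of $T$ is forced by every condition.
\end{lemma}
\begin{proof}
\emph{Set Induction.} Suppose $p\Vdash\forall x\,(\forall y\in x\,\phi(y)\to\phi(x))$. We show by induction on $\alpha$ that every $q\le p$ with a mark $(x,\alpha)$ forces $\phi(x)$.

Fix $\beta\in\alpha$. We claim that $q+(x,\beta+1)$ forces $\forall y\in x\,\phi(y)$. Let $r$ extend this condition and force both $y\in x$ and $\lnot\phi(y)$. Then $r+\lnot(y\in x)$ is refuted, and $r+(y,\beta)$ is refuted by the inductive hypothesis. A model of $r$ with $s(y)\eps s(x)$ has $s(y)\eps N_\beta$. So $r$ is refuted, and the claim follows. Hence $q+(x,\beta+1)\Vdash\phi(x)$.

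Now let $r\le q$ force $\lnot\phi(x)$. Then $r+(x,\beta+1)$ is refuted for every $\beta\in\alpha$. Since $s(x)\eps N_\alpha$ implies $\lnot\lnot\exists\beta\in\alpha\,(s(x)\eps N_{\beta+1})$, Lemma \ref{lem:transfer} shows that $r$ is refuted.

\emph{$\DP$-Collection.} Suppose that $p\Vdash\forall x\in u\,\exists y\,\theta$ and that $(u,\alpha)$ is a mark of $p$. For a fresh $x$, the condition
\[q=p+(x,\alpha)+(x\in u)+\forall y\,\lnot\theta\]
forces both $\forall y\,\lnot\theta$ and its negation. So, for some $\gamma$, it has no $\gamma$-model.

Let $\psi(w)$ be $\forall x\in u\,\exists y\in w\,\theta$, and let $r\le p$ force $\forall w\,\lnot\psi(w)$. For a fresh $w$, the condition $r'=r+(w,\gamma+1)+\psi(w)$ is refuted. Consider a $\gamma'$-model $(S,s)$ of $r$ with $\gamma'\supseteq\gamma+1$. Each $x\in s(u)$ satisfies $\lnot\forall y\in N_\gamma\,\lnot\theta^S$, since otherwise we would have a $\gamma$-model of $q$. So $w\mapsto N_\gamma$ extends $s$ to a $\gamma'$-model of $r'$. Thus $r$ is refuted, and $p\Vdash\exists w\,\psi(w)$.

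\emph{The other axioms.} The equality axioms, Extensionality, and the functionality and elementarity of $j$ are universal closures of $\DP$-formulas. These hold of all pure sets, in the last case by \eqref{eq:elem}. So they are forced by Lemma \ref{lem:bounded}.

Each remaining axiom has the form $\forall\vec x\,\exists\vec y\,\forall z\,\theta$. It suffices to find, for each $\alpha$, a $\beta$ with the following property: for large $\gamma$ and $\gamma$-good $S$, all pure $\vec x\eps N_\alpha$ have pure witnesses $\vec y\eps N_\beta$ with $(\forall z\,\theta)^S$. Indeed, suppose that $r$ forces $\forall\vec y\,\lnot\forall z\,\theta$, and let $\alpha$ be the union of its marks. Then $r+(\vec y,\beta)+\forall z\,\theta$ is refuted for fresh $\vec y$. Models of $r$ extend to models of this condition, so $r$ is refuted.

For Pairing, Union and Power Set, take $\{x_0,x_1\}$, $\bigcup x$ and $\{v\in N_\alpha\mid(v\subseteq x)^-\}$. For $\DP$-Separation, Lemma \ref{lem:good}(3) lets us bound all quantifiers of the separating formula $\eta$ by the pure set $N_\alpha$. So $\{v\in x\mid\eta^S(v)\}$ is pure by Lemma \ref{lem:pure}(6). In all these cases $\beta=\alpha+1$ works, by Lemma \ref{lem:good}. Infinity is witnessed by $N_\omega$.

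Under $\Rein_0$ we have $j(N_\alpha)=N_{j(\alpha)}$. So $j(x)\eps N_{j(\alpha)}$ witnesses that $j$ is total, and $N_\kappa\in N_{j(\kappa)}=j(N_\kappa)$ witnesses that it is non-trivial. Under $\Crit$, the measurable cardinal is witnessed by Lemma \ref{lem:measure}. Here Lemma \ref{lem:good}(2) gives $\xi\eps N_{\xi+1}$ by induction on $\xi\in\kappa+1$, and then $U\eps N_{\kappa+2}$.
\end{proof}

\begin{theorem}\label{thm:lower}
$\CZF+\Rein_0$ proves every $\Pi^0_1$ theorem of $\KPR$, and $\CZF+\Crit$ proves every $\Pi^0_1$ theorem of $\KPP$ with a measurable cardinal.
\end{theorem}
\begin{proof}
Suppose that $T$ proves $\forall w\,(w=V_\omega\to\sigma(w))$. By Lemmas \ref{lem:bounded} and \ref{lem:axioms}, the condition with entries $(w,\omega+1)$, $w=V_\omega$ and $\lnot\sigma(w)$ is refuted. So it has no $\gamma$-model for some $\gamma\supseteq\omega+1$. Choose a $\gamma$-good $S$ by Lemma \ref{lem:good}(1).

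By induction, $N_n\approx V_n$, since finitely many instances of excluded middle hold under a double negation. Hence $N_\omega\approx V_\omega$. On hereditarily finite sets, $\approx$ is equality and is decidable. So $w=N_\omega$ satisfies $(w=V_\omega)^S$, and $\sigma^S(N_\omega)$ is equivalent to the given $\Pi^0_1$ sentence. Since $w\mapsto N_\omega$ is not a $\gamma$-model, this sentence is not false. Being $\Pi^0_1$, it is true.
\end{proof}

\section{An upper bound}\label{sec:upper}

We now work in $\KPR$. The argument relativizes to $j$ Rathjen's realizability with sets of witnesses \cite{RathjenWeak}; see \cite{RathjenPower} for the strength of $\CZF+\Pow$.

A \emph{$\Sigma$-formula} is one of the form $\exists w\,\theta$, where $\theta$ is $\DP$ and may contain $j$. As in $\mathsf{KP}$, we have $\Sigma$-Replacement, $\Sigma$-recursion and $\Delta$-Separation. In particular, every $V_\alpha$ exists and $j(V_\alpha)=V_{j(\alpha)}$. There is a least moved ordinal $\kappa>\omega$, and $j$ fixes $V_\kappa$ pointwise.

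Enumerate the $\Sigma$-formulas as $\phi_n(a,x,y)$. For $e=\langle n,a\rangle$, let $e\cdot x\simeq y$ mean that there is a least $\alpha$ with $a,x\in V_\alpha$ and $(V_\alpha,j)\models\exists v\,\phi_n(a,x,v)$, and that $y$ is the only such $v$ in this structure. This is a partial $\Sigma$-function. Every partial $\Sigma$-function with parameter $a$ has an index $\langle n,a\rangle$. So $\lambda$-abstraction and Kleene's recursion theorem are available.

\begin{definition}
Every set realizes a true atomic formula. Nothing realizes a false atomic formula or $\bot$. Further, $e$ realizes
\begin{itemize}
\item $\phi\land\psi$ if $e$ is a pair of realizers of $\phi$ and $\psi$;
\item $\phi\to\psi$ if $e\cdot d$ is defined and realizes $\psi$ whenever $d$ realizes $\phi$;
\item $\forall x\,\phi(x)$ if $e\cdot x$ is defined and realizes $\phi(x)$ for every $x$;
\item $\exists x\,\phi(x)$ if $e$ is a non-empty set of pairs $\langle x,d\rangle$ in which $d$ realizes $\phi(x)$;
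\item $\phi_0\lor\phi_1$ if $e$ is a non-empty set of pairs $\langle i,d\rangle$ in which $i<2$ and $d$ realizes $\phi_i$.
\end{itemize}
\end{definition}

\begin{theorem}[$\KPR$]\label{thm:upper}
Every theorem of $\CZF+\Pow+\Rein_0$ is realized, and every realized $\Pi^0_1$ sentence is true.
\end{theorem}
\begin{proof}
\emph{Logic.} For each $\phi$ there is a partial $\Sigma$-function $m_\phi$ that turns a non-empty set $E$ of realizers of $\phi$ into a single realizer. For atomic formulas take $\varnothing$, and for $\land$ work componentwise. For $\exists$ and $\lor$ take $\bigcup E$. For $\eta\to\psi$ and $\forall x\,\psi$ take $\lambda d.\,m_\psi(\{e\cdot d\mid e\in E\})$. To realize the elimination of $\exists$ or $\lor$, process all the given witnesses and merge the results. The other logical rules have their usual realizers.

\emph{Bounded formulas.} Call $\theta$ \emph{self-realizing} if its truth is a $\Delta$ property, it is true whenever it is realized, and some partial $\Sigma$-function $t_\theta$ of its parameters realizes it whenever it is true. Atomic formulas are self-realizing, and this property is preserved by connectives and bounded quantifiers. For $\lor$ and bounded $\exists$, use the set of all correct witnesses.

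If $\theta$ is self-realizing, then $\forall z\,\theta$ is realized exactly when it is true, namely by $\lambda z.\,t_\theta$. This proves the claim about $\Pi^0_1$ sentences. It also shows that $y=\mathcal P(x)$ and $z={}^ab$ are self-realizing, since their truth is $\Delta$. Hence all exp-bounded formulas are self-realizing.

It follows that the equality axioms, Extensionality, Pairing, Union, Infinity, $\Delta_0$-Separation and Power Set are realized, as the required witnesses are $\Sigma$-functions of the parameters.

\emph{Set Induction.} Let $e$ realize $\forall x\,(\forall y\in x\,\phi(y)\to\phi(x))$. The recursion theorem gives, uniformly in $e$, a $d$ with $d\cdot x\simeq(e\cdot x)\cdot(\lambda y.\lambda r.\,d\cdot y)$. By Set Induction, $d\cdot x$ realizes $\phi(x)$ for all $x$.

\emph{Strong Collection.} Let $e$ realize $\forall x\in a\,\exists y\,\phi$. For $x\in a$ put $E_x=(e\cdot x)\cdot\varnothing$, and let $b=\{y\mid\exists x\in a\,\exists d\,\langle y,d\rangle\in E_x\}$. Then $\forall x\in a\,\exists y\in b\,\phi$ and $\forall y\in b\,\exists x\in a\,\phi$ are realized by
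\[\lambda x.\lambda r.\,\{\langle y,\langle\varnothing,d\rangle\rangle\mid\langle y,d\rangle\in E_x\}\quad\text{and}\quad\lambda y.\lambda r.\,\{\langle x,\langle\varnothing,d\rangle\rangle\mid x\in a,\ \langle y,d\rangle\in E_x\}.\]
Subset Collection follows from Strong Collection and Power Set.

\emph{The embedding.} Exp-bounded formulas are absolute to $V_\alpha$ for limit $\alpha$, and $j\restriction V_\alpha$ is elementary into $V_{j(\alpha)}$. So each instance of exp-bounded elementarity is true, and hence realized.

The set $K=V_\kappa$ is a critical point that contains $\omega$ and is closed under pairs, unions and power sets. Every $f\colon a\to\kappa$ with $a\in K$ satisfies $j(f)=f$, and is therefore bounded in $\kappa$. Applying this to the least ranks of witnesses shows that $K$ is regular. All these statements are universal closures of self-realizing formulas. So they are realized, and hence so is the inaccessibility of $K$.
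\end{proof}

\section{Consistency strength: final results}\label{sec:final}

\begin{corollary}\label{cor:exact}
$\CZF+\Rein_0$, $\CZF+\Pow+\Rein_0$ and $\KPR$ have the same $\Pi^0_1$ theorems, and so they are equiconsistent. $\ZFR$ proves their consistency.
\end{corollary}
\begin{proof}
The first claim follows from Theorems \ref{thm:lower} and \ref{thm:upper}. In $\ZFR$, reflecting a universal $\Sigma$-formula gives a limit $\delta>\operatorname{crit}j$ such that $(V_\delta,j)$ is $\Sigma$-elementary in $(V,j)$. Then $V_\delta$ is closed under $j$ and satisfies $\DP$-Collection. The other axioms of $\KPR$ are immediate.
\end{proof}

It remains to extract models of $\ZF$ from $\KPR$. Goldberg \cite{Goldberg} showed in $\ZF$ that embeddings at this level produce sharps. We use an argument of that kind which avoids Replacement. Let $\kappa=\operatorname{crit}j$ and $\lambda=\sup_nj^n(\kappa)$.

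\begin{lemma}[$\KPR$]\label{lem:sharp}
Let $\delta\ge\lambda$ be a limit ordinal with $j(\delta)=\delta$. Then there is a well-founded set model of $\ZF$ that has $V_\delta$ as a rank initial segment.
\end{lemma}
\begin{proof}
Put $X=V_\delta$. We work in $V_{\delta+\lambda+\omega}$, which satisfies Zermelo set theory and is mapped elementarily into itself by $j$. Since well-orderings need not be isomorphic to ordinals, we use them in place of ordinals.

Let $O$ be the well-ordered set of lengths of prewellorderings of subsets of $V_{\delta+\lambda}$. A length is represented by the set of prewellorderings that have it, and we identify it with its set of predecessors. For $\alpha<\lambda$, let $\Theta_\alpha\in O$ be the least length that is not a surjective image of a subset of $V_{\delta+\alpha}$. The members of $\Theta_\alpha$ are coded by sets of prewellorderings of subsets of $V_{\delta+\alpha}$.

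Let $\mathcal L=L_O(X)$ be the constructible hierarchy over $X$ of length $O$, built on a set of terms in the usual way. We identify its ordinals with $O$, which is possible since $\delta+O\cong O$. Then $j$ fixes $O$ and $\mathcal L$, and $j(\Theta_\kappa)=\Theta_{j(\kappa)}$.

Let $H$ consist of the elements definable in $\mathcal L$ from $X$, members of $X$, and members of $j[O]$. Over $\mathcal L$ there is a map from $[O]^{<\omega}\times X$ onto $\mathcal L$ that is definable from $X$. Minimizing its first argument gives $H\prec\mathcal L$ by the Tarski--Vaught test.

We claim that $H$ omits an ordinal. Let $\xi\in H\cap\Theta_{j(\kappa)}$ be defined from $X$, $x\in X$ and $j(\vec\eta)$. For $x'\in X$, let $f(x')$ be the element given by the same definition from $X$, $x'$ and $\vec\eta$, provided that it exists and lies in $\Theta_\kappa$. Otherwise let $f(x')=0$. Then $\xi=j(f)(x)$. The pairs $\langle f,x\rangle$ with $f\colon X\to\Theta_\kappa$ and $x\in X$ are coded in $V_{\delta+\kappa+\omega}$. So $H\cap\Theta_{j(\kappa)}$ is a surjective image of a subset of $V_{\delta+j(\kappa)}$, whereas $\Theta_{j(\kappa)}$ is not. This proves the claim.

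Since $j[O]\subseteq H$, the ordinals of $H$ have order type $O$. By condensation, there is an elementary $\pi\colon\mathcal L\to\mathcal L$ with range $H$, and it is the identity on $X\cup\{X\}$. By the claim, $\pi$ has a critical point $\mu>\delta$. Let $Q$ be the level of $\mathcal L$ whose ordinal height is $\mu$. Then $\pi$ is the identity on $Q$, so $Q\prec\pi(Q)$, and also $Q\in\pi(Q)$.

We check that $Q\models\ZF$. If $Q\models\forall x\in a\,\exists y\,\phi$, then $Q$ is a collecting set in $\pi(Q)$, so Collection holds in $Q$ by elementarity. If $y\subseteq a\in Q$ and $y\in\pi(Q)$, then $\pi(y)=y$, and so $y\in Q$. Every subset of $a$ that is definable over $Q$ lies in $\pi(Q)$, so this gives Separation. It also shows that $\mathcal P(a)\cap Q\in\pi(Q)$ is the power set of $a$ in $\pi(Q)$, so Power Set holds in $Q$. The other axioms are clear.
\end{proof}

\begin{corollary}\label{cor:ZF}
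$\CZF$ with a Reinhardt set proves the consistency of $\ZF$ with an elementary embedding $k\colon V_{\lambda+\lambda}\to V_{\lambda+\lambda}$, where $\lambda$ is the supremum of the critical sequence of $k$.
\end{corollary}
\begin{proof}
In $\KPR$, apply Lemma \ref{lem:sharp} with $\delta=\lambda+\lambda+\omega$. The resulting model contains $k=j\restriction V_{\lambda+\lambda}$. A consistency statement is $\Pi^0_1$, so Theorem \ref{thm:lower} applies.
\end{proof}

In this theory, $k$ restricts to an elementary embedding of $V_{\lambda+n}$ for every $n$, and $(V_\lambda,k)$ is a set model of $\mathsf{ZF+WA}$. So the new bound is strictly stronger than that of Theorem \ref{thm:JM}. The same proof works with $\lambda+\lambda$ replaced by $\lambda\cdot\lambda$, $\lambda^\lambda$ (ordinal exponentiation), and so on.

\section{Future works and Questions}\label{sec:questions}

Our lower bounds for Reinhardt sets use only $\Rein_0$, and by Corollary \ref{cor:exact} they cannot be improved under that hypothesis. The proof of Theorem \ref{thm:upper} does not extend to $\Rein$. A realizer of $\phi(j(x))$ may call $j$ as an oracle, and we know of no way to turn it into a realizer of $\phi(x)$.

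\begin{question}
Is $\CZF+\Rein$ equiconsistent with $\KPR$, with $\ZFR$, or with neither? What is the exact strength of $\CZF+\Crit$?
\end{question}

Goldberg's derivation of the consistency of $\ZFC+\mathsf I_0$ from an embedding of $V_{\lambda+3}$ uses $\mathsf{DC}$. We have not arranged for $\mathsf{DC}$ to hold in the model of Corollary \ref{cor:ZF}.

\begin{question}
Does $\CZF$ with a Reinhardt set prove the consistency of $\ZFC+\mathsf I_0$?
\end{question}

\begin{thebibliography}{99}
\bibitem{AR} P. Aczel and M. Rathjen, \emph{Notes on constructive set theory}, Report No.~40, Institut Mittag-Leffler, 2001.
\bibitem{Avigad} J. Avigad, \emph{Interpreting classical theories in constructive ones}, J. Symbolic Logic 65 (2000), 1785--1812.
\bibitem{CH} T. Coquand and M. Hofmann, \emph{A new method for establishing conservativity of classical systems over their intuitionistic version}, Math. Structures Comput. Sci. 9 (1999), 323--333.
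\bibitem{Escardo} M. Escard\'o, \emph{Synthetic topology of data types and classical spaces}, Electron. Notes Theor. Comput. Sci. 87 (2004), 21--156.
\bibitem{Friedman} H. Friedman, \emph{The consistency of classical set theory relative to a set theory with intuitionistic logic}, J. Symbolic Logic 38 (1973), 315--319.
\bibitem{FS} H. Friedman and A. \v{S}\v{c}edrov, \emph{Large sets in intuitionistic set theory}, Ann. Pure Appl. Logic 27 (1984), 1--24.
\bibitem{Goldberg} G. Goldberg, \emph{Even ordinals and the Kunen inconsistency}, arXiv:2006.01084.
\bibitem{Jeon21} H. Jeon, \emph{How strong is a Reinhardt set over extensions of CZF?}, arXiv:2101.07455.
\bibitem{Jeon24} H. Jeon, \emph{On a cofinal Reinhardt embedding without Powerset}, arXiv:2406.10698.
\bibitem{JM} H. Jeon and R. Matthews, \emph{Very large set axioms over constructive set theories}, Bull. Symb. Log. (2024); arXiv:2204.05831.
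\bibitem{Kanamori} A. Kanamori, \emph{The higher infinite}, second edition, Springer, 2003.
\bibitem{Kunen} K. Kunen, \emph{Elementary embeddings and infinitary combinatorics}, J. Symbolic Logic 36 (1971), 407--413.
\bibitem{Lubarsky} R. Lubarsky, \emph{CZF and second order arithmetic}, Ann. Pure Appl. Logic 141 (2006), 29--34.
\bibitem{McCallum} R. McCallum, \emph{Inconsistency of Reinhardt cardinals with ZF}, arXiv:2601.10231.
\bibitem{RathjenPower} M. Rathjen, \emph{Constructive Zermelo--Fraenkel set theory, power set, and the calculus of constructions}, in: Epistemology versus Ontology, Springer, 2012, 313--349.
\bibitem{RathjenWeak} M. Rathjen, \emph{From the weak to the strong existence property}, Ann. Pure Appl. Logic 163 (2012), 1400--1418.
\bibitem{Rosolini} G. Rosolini, \emph{Continuity and effectiveness in topoi}, PhD thesis, University of Oxford, 1986.
\bibitem{Schlutzenberg} F. Schlutzenberg, \emph{On the consistency of ZF with an elementary embedding from $V_{\lambda+2}$ into $V_{\lambda+2}$}, arXiv:2006.01077.
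\bibitem{Ziegler} A. Ziegler, \emph{Large sets in constructive set theory}, PhD thesis, University of Leeds, 2014.
\end{thebibliography}

\end{document}
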